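\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\mce}{\operatorname{MCE}}

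\begin{document}
\title[Embeddings for higher-rank graphs with sinks]
{A sharp embedding theorem for $C^*$-algebras of higher-rank graphs with sinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Attach a sink to a finitely aligned $k$-graph $\Lambda$ in two ways. We ask when one of the resulting $C^*$-algebras is a full corner of the other, compatibly with the common quotient $C^*(\Lambda)$. For row-finite directed graphs satisfying Condition~(K), Tomforde showed that a path count, the Wojciech class, decides this. We prove that it does so for all finitely aligned $k$-graphs exactly when $k\le2$, and in these ranks we also determine the direction of the embedding. In every rank, equal Wojciech classes give an embedding once the attaching edges are repeated $\prod_p p^{\lfloor (k-1)/(2p-2)\rfloor}$ times. This multiplicity is optimal for every $k$.
\end{abstract}

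\maketitle

\section{Introduction}

When Cuntz and Krieger introduced the algebras $\mathcal O_A$ in \cite{CK}, they computed $\ext(\mathcal O_A)$ as the cokernel of $A-I$. Their construction was later extended to infinite directed graphs, to the $k$-graphs of Kumjian and Pask \cite{KP}, and to the finitely aligned $k$-graphs of Raeburn, Sims and Yeend \cite{RSY}. The last class contains all countable directed graphs and all row-finite $k$-graphs.

In each of these settings a sink generates an ideal of compact operators, so graphs with sinks provide combinatorial models of extensions. If $\Gamma$ is a \emph{1-sink extension} of $\Lambda$, that is, if it arises by attaching one sink to $\Lambda$, then there is an exact sequence
\begin{equation}\label{ses}
0\longrightarrow \K\longrightarrow C^*(\Gamma)\xrightarrow{\ \pi_\Gamma\ }C^*(\Lambda)\longrightarrow0 .
\end{equation}
For instance, the graph $E$ consisting of a loop and an edge to a sink gives the Toeplitz algebra $\mathcal T$. The $2$-graph $E\times E$ is a 1-sink extension of a $2$-graph with three vertices, and it gives $\mathcal T\otimes\mathcal T$. We call two 1-sink extensions of $\Lambda$ \emph{comparable} if the $C^*$-algebra of one is isomorphic to a full corner of the $C^*$-algebra of the other, by a map which respects the sinks and the quotient maps.

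For directed graphs $G$, Raeburn, Tomforde and Williams \cite{RTW} introduced the Wojciech vector, which counts paths to the sink, and used it to find common full corners. Tomforde then characterized comparability for row-finite graphs in terms of Busby invariants \cite[Theorem~3.4]{To2}. Using \cite{To1}, he deduced that under Condition~(L) two essential 1-sink extensions are comparable exactly when their Wojciech vectors agree in $\coker(A_G-I)$ \cite[Theorem~4.1]{To2}. Under Condition~(K) he obtained a criterion for non-essential extensions as well \cite[Theorem~5.16]{To2}. Related later work includes the computation of $\ext$ for graphs with infinite emitters \cite{DT}, the study of unital $\ext$-groups in \cite{GR}, and the classification of unital graph algebras \cite{ERRS}. We know of no earlier criterion for comparability in higher rank.

In \S\ref{prelim} we define the \emph{Wojciech class} of a 1-sink extension of any finitely aligned $k$-graph. In Tomforde's setting it is his invariant. Write $m\Gamma$ for the extension obtained from $\Gamma$ by repeating $m$ times each path which leaves $\Lambda$, and put
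$$m_k:=\prod_{p\text{ prime}}p^{\lfloor (k-1)/(2p-2)\rfloor}.$$
For $k=1,2,3,\dots$ these numbers are $1,1,2,2,12,12,24,24,720,\dots$. Our main result is the following.

\begin{thmA}
Let $\Gamma_1$ and $\Gamma_2$ be 1-sink extensions of a finitely aligned $k$-graph.
\begin{enumerate}
\item[(a)] If $\Gamma_1$ and $\Gamma_2$ are comparable, then they have the same Wojciech class.
\item[(b)] If they have the same Wojciech class and $m_k$ divides $m$, then $m\Gamma_1$ and $m\Gamma_2$ are comparable.
\item[(c)] The number $m_k$ is optimal. For every $k$ there is a pair $\Gamma_1,\Gamma_2$ with the same Wojciech class such that $m\Gamma_1$ and $m\Gamma_2$ are comparable only if $m_k$ divides $m$. They can be taken to be essential, row-finite and locally convex, with finitely many vertices and the same vertex matrices.
\end{enumerate}
\end{thmA}

Thus the Wojciech class is a complete invariant precisely in ranks one and two. In those ranks we can also say which algebra embeds in which. Equality of Wojciech classes amounts to the solvability of a linear system $\omega_1-\omega_2=\partial x$ in an integer vector $x$ indexed by the vertices of $\Lambda$. Let $\overline{v}$ be the set of vertices from which there are infinitely many paths to the sink; it depends only on the Wojciech class. Let $n_j\in\N\cup\{\infty\}$ be the number of paths to the sink of $\Gamma_j$ which start outside $\overline{v}$.

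\begin{thmB}
Let $\Gamma_1$ and $\Gamma_2$ be 1-sink extensions of a finitely aligned $k$-graph $\Lambda$, where $k\le2$. Then $C^*(\Gamma_2)$ is $C^*(\Lambda)$-embeddable into $C^*(\Gamma_1)$ if and only if the Wojciech classes agree and, in case $\overline v$ is finite, some solution of $\omega_1-\omega_2=\partial x$ satisfies
\begin{equation}\label{ineq}
n_2\le n_1+\sum_{v\in\overline v}x(v).
\end{equation}
There is a surjective $C^*(\Lambda)$-embedding if and only if the same condition holds with equality in \eqref{ineq}.
\end{thmB}

These results strengthen those of \cite{To2} in three ways. For directed graphs, row-finiteness and Conditions~(L) and~(K) are no longer needed. The direction of the embedding, and the existence of an isomorphism, can be read from the graphs. Most importantly, the criterion extends to every rank, with the best possible multiplicity.

The multiplicity comes from the factorization rules, which are bijections of finite sets. Because of this the $\ext$ class of \eqref{ses} lifts to stable cohomotopy, and the Wojciech class is the image of the lift in ordinary cohomology. To build the lift we combine the skew products used in \cite{KP,Eva} with a version of Li's spectrum of an ample groupoid \cite{Li}. For the rational comparison of groupoid homology with $K$-theory see \cite{PY}; here we are concerned with the torsion. The numbers $m_k$ are the denominators of the Todd polynomials, and their role in the Atiyah--Hirzebruch spectral sequence was found by Buchstaber \cite{Buc}.

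We proceed as follows. Definitions and a finite-dimensional approximation are given in \S\ref{prelim}. In \S\ref{extsec} we relate embeddings to $\ext$ and prove Theorem~A(a). Theorem~A(b) is proved in \S\ref{multsec} and Theorem~B in \S\ref{lowsec}. In \S\ref{coversec} we construct 1-sink extensions from covering spaces and prove Theorem~A(c).

\section{Preliminaries}\label{prelim}

A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to\N^k$ such that every path of degree $n+n'$ factors uniquely as a path of degree $n$ followed by one of degree $n'$. As in \cite{To2}, the product $\lambda\mu$ is defined when $r(\lambda)=s(\mu)$; this interchanges the maps $r$ and $s$ of \cite{KP,RSY}. The set of vertices, or paths of degree $0$, is $\Lambda^0$. An \emph{edge of colour $i$} is a path whose degree is the $i$th basis vector, and a \emph{sink} is a vertex which emits no edges. We write $\lambda\Lambda$ for the set of extensions of $\lambda$, and $\Lambda v$ for the set of paths ending at $v$.

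Let $\mce(\lambda,\mu)$ be the set of common extensions of $\lambda$ and $\mu$ of degree $d(\lambda)\vee d(\mu)$. All our $k$-graphs are \emph{finitely aligned}, which means that these sets are finite. A set $E\subseteq v\Lambda$ is \emph{exhaustive} if each path in $v\Lambda$ has a common extension with a member of $E$. A \emph{Cuntz--Krieger $\Lambda$-family} consists of partial isometries $t_\lambda$ such that the $t_v$ are mutually orthogonal projections, $t_\lambda t_\mu=t_{\lambda\mu}$, and
$$t_\lambda^*t_\mu=\sum_{\lambda\alpha=\mu\beta\in\mce(\lambda,\mu)}t_\alpha t_\beta^*,
\qquad\prod_{\lambda\in E}(t_v-t_\lambda t_\lambda^*)=0$$
for all finite exhaustive $E\subseteq v\Lambda$. The projections $t_\lambda t_\lambda^*$ commute, and their integer span is a ring. The algebra $C^*(\Lambda)$ is generated by a universal family $\{s_\lambda\}$ and carries the gauge action $s_\lambda\mapsto z^{d(\lambda)}s_\lambda$ of $\T^k$.

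We call $\Lambda$ \emph{row-finite} if each vertex emits finitely many edges. It is \emph{locally convex} if, whenever edges $e,f$ of different colours have the same source, $r(e)$ emits an edge of the colour of $f$. Let $\Lambda^{\le n}$ be the set of paths of degree at most $n$ with no proper extension of degree at most $n$. If $\Lambda$ is row-finite and locally convex, then $v\Lambda^{\le n}$ is exhaustive and $s_v=\sum_{\lambda\in v\Lambda^{\le n}}s_\lambda s_\lambda^*$ \cite[Appendix~B]{RSY}.

\begin{definition}\label{sinkdef}
A \emph{1-sink extension} $(\Gamma,v_0)$ of $\Lambda$ is a $k$-graph $\Gamma$ containing $\Lambda$ as a sub-$k$-graph, with a sink $v_0\in H:=\Gamma^0\setminus\Lambda^0$, such that:
\begin{enumerate}
\item every path of $\Gamma$ which ends in $\Lambda^0$ lies in $\Lambda$;
\item $h\Gamma v_0$ is finite and exhaustive for each $h\in H$;
\item for $v\in\Lambda^0$, the finite exhaustive subsets of $v\Lambda$ are exactly the sets $E\cap\Lambda$ with $E\subseteq v\Gamma$ finite and exhaustive in $\Gamma$.
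\end{enumerate}
\end{definition}

\begin{remark}\label{convex}
Given (1), condition (3) holds if $\Gamma$ is row-finite and locally convex and each vertex of $\Lambda$ emits the same colours in $\Lambda$ as in $\Gamma$. Indeed, $\Lambda$ is then locally convex and $\Lambda^{\le n}=\Lambda\cap\Gamma^{\le n}$. A set $E\subseteq v\Gamma$ of paths of degree at most $n$ is exhaustive exactly when each member of $v\Gamma^{\le n}$ extends a member of $E$, and likewise in $\Lambda$. So exhaustive sets restrict to $\Lambda$, and they extend to $\Gamma$ on adjoining $v\Gamma^{\le n}\setminus\Lambda$. In particular, the 1-sink extensions of \cite{RTW,To2} satisfy Definition~\ref{sinkdef}.
\end{remark}

Let $I_{v_0}$ be the ideal generated by $s_{v_0}$. By (1) and (3) there is a homomorphism $\pi_\Gamma:C^*(\Gamma)\to C^*(\Lambda)$ sending $s_\lambda$ to $s_\lambda$ for $\lambda\in\Lambda$, and to $0$ otherwise. By (2), $s_\lambda\in I_{v_0}$ for $\lambda\notin\Lambda$. By (3), the remaining generators form a Cuntz--Krieger $\Lambda$-family modulo $I_{v_0}$. Hence $\ker\pi_\Gamma=I_{v_0}$.

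Let $\Hi=\ell^2(\Gamma v_0)$, which may be finite-dimensional. Set $T_\lambda\delta_\alpha=\delta_{\lambda\alpha}$, interpreted as $0$ when $\lambda\alpha$ is undefined. Paths to $v_0$ have no proper extensions, so this is a Cuntz--Krieger $\Gamma$-family. The ideal $I_{v_0}$ is spanned by the matrix units $s_\alpha s_\beta^*$ with $\alpha,\beta\in\Gamma v_0$, and so the representation $\psi:s_\lambda\mapsto T_\lambda$ carries it isomorphically onto $\K=\K(\Hi)$. This gives \eqref{ses}, with Busby invariant
$$\tau:C^*(\Lambda)\to\B(\Hi)/\K,\qquad \tau(s_\lambda)=T_\lambda+\K .$$
The unitaries $\delta_\alpha\mapsto z^{d(\alpha)}\delta_\alpha$ implement the gauge action, so $\ker\tau$ is gauge-invariant.

When two extensions $(\Gamma_j,v_j)$ are present we index these objects by $j$. A \emph{$C^*(\Lambda)$-embedding} is an isomorphism $\phi$ of $C^*(\Gamma_2)$ onto a full corner $pC^*(\Gamma_1)p$, with $p$ a multiplier projection, such that $\pi_1\circ\phi=\pi_2$ and $\phi(s_{v_2})=s_{v_1}$. The extensions are \emph{comparable} if there is such an embedding in at least one direction.

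For $m\ge1$, form $m\Gamma$ by replacing each path $\beta$ from $\Lambda^0$ to $H$ by copies $(\beta,1),\dots,(\beta,m)$, with $\lambda(\beta,i)\mu=(\lambda\beta\mu,i)$. Exactly one factor in any factorization of $\beta$ goes from $\Lambda^0$ to $H$, so $m\Gamma$ is a $k$-graph. The map $m\Gamma\to\Gamma$ is finite-to-one, and images and preimages of exhaustive sets are exhaustive. Thus $m\Gamma$ is again a 1-sink extension.

\begin{definition}
Let $\Z\Lambda$ be the free abelian group on $\Lambda$. For $f=\sum f(\lambda)\lambda\in\Z\Lambda$ and $\alpha\in\Gamma v_0$, let $\hat f(\alpha)$ be the sum of $f(\lambda)$ over the initial segments $\lambda\in\Lambda$ of $\alpha$. Put
$$R:=\{f\in\Z\Lambda:\hat f\text{ has finite support}\},\qquad
\omega(f):=\sum_{\alpha\in\Gamma v_0}\hat f(\alpha)\quad(f\in R).$$
For $x\in\prod_{\Lambda^0}\Z$ put $\partial x(f):=\sum f(\lambda)x(r(\lambda))$. Two 1-sink extensions have the same \emph{Wojciech class} if $R_1=R_2$ and $\omega_1-\omega_2=\partial x$ on this group for some $x$.
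\end{definition}

The operator $\sum f(\lambda)T_\lambda T_\lambda^*$ is multiplication by $\hat f$. So $f\in R$ exactly when $\sum f(\lambda)s_\lambda s_\lambda^*\in\ker\tau$, and then $\omega(f)$ is the trace of that operator.

The \emph{closure} of the sink is $\overline{v_0}:=\{v\in\Lambda^0:v\Gamma v_0\text{ is infinite}\}$, and $\Gamma$ is \emph{essential} if $\overline{v_0}=\Lambda^0$. The paths ending in $\overline{v_0}$ form a sub-$k$-graph $F$ of $\Lambda$. Let $F_i^0$ be the set of vertices which emit an edge of $F$ of colour $i$, and let $A_i$ be the $F_i^0\times F^0$ matrix counting these edges. For $v\in F_i^0$, let $w_i(v)$ be the number of paths from $v$ to $v_0$ which do not begin with such an edge.

\begin{lemma}\label{matrix}
Let $\Lambda$ be row-finite and locally convex. Then the numbers $w_i(v)$ are finite. Two 1-sink extensions have the same Wojciech class if and only if their closures agree and their vectors $(w_i)_i$ agree in the cokernel of
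$$\textstyle\prod_{F^0}\Z\longrightarrow\prod_{i=1}^k\prod_{F_i^0}\Z,\qquad x\mapsto((I-A_i)x)_i .$$
\end{lemma}

\begin{proof}
The group $R$ contains the paths $\lambda\in\Lambda\setminus F$. By the Cuntz--Krieger relations it also contains $\lambda-\sum_e\lambda e$, where $r(\lambda)\in F_i^0$ and $e$ runs through the edges of $r(\lambda)F$ of colour $i$. Modulo these elements, any $f\in\Z\Lambda$ is supported on some $F^{\le n}$. The projections $\tau(s_\lambda s_\lambda^*)$ with $\lambda\in F^{\le n}$ are nonzero and orthogonal. Hence the listed elements generate $R$, and $R$ and $\overline{v_0}$ determine each other.

On generators of the first kind, the equation $\omega_1-\omega_2=\partial x$ merely prescribes $x(v)=|v\Gamma_1v_1|-|v\Gamma_2v_2|$ for $v\notin F^0$. On a generator of the second kind, $\omega$ takes the value $w_i(r(\lambda))$ and $\partial x$ takes the value $((I-A_i)x)(r(\lambda))$.
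\end{proof}

In the setting of \cite[\S5]{To2}, our closure is the one used there and $w_1$ is the vector $\omega_E^1+Xn_E$. So Lemma~\ref{matrix} recovers the conditions of \cite[Theorem~5.16]{To2}.

We shall use the following fact several times. If $p_1,\dots,p_n$ are commuting projections, $c_i\in\Z$, and $E_l$ are the spectral projections of $\sum c_ip_i$ for the eigenvalues $l\ne0$, then
\begin{equation}\label{commuting}
\textstyle\sum_i c_i[p_i]=\sum_{l\neq0} l\,[E_l]\quad\text{in }K_0 .
\end{equation}
This is clear in the finite-dimensional commutative algebra generated by the $p_i$.

For a $C^*$-algebra $B$ with a $\T^k$-action, let $\hat B\subseteq B\otimes\K(\ell^2\Z^k)$ be the closed span of the elements $b\otimes e_{a,a+n}$ with $b$ homogeneous of degree $n$. This is the usual model of $B\rtimes\T^k$, so $B\mapsto\hat B$ is exact. The group $\Z^k$ acts by translating the indices, and by Takai duality the inclusion of $\hat B$ extends to a natural isomorphism
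\begin{equation}\label{takai}
\hat B\rtimes\Z^k\cong B\otimes\K(\ell^2\Z^k).
\end{equation}

Now let $B$ be a quotient of a $k$-graph algebra $C^*(\Lambda)$ by a gauge-invariant ideal, with generators $t_\lambda$. Let $\Delta=\Lambda\times\Z^k$ be the skew product, in which $(\lambda,a)$ goes from $(s(\lambda),a)$ to $(r(\lambda),a+d(\lambda))$. We call $a+d(\lambda)$ the \emph{level} of this path. The elements $t_{(\lambda,a)}:=t_\lambda\otimes e_{a,a+d(\lambda)}$ form a Cuntz--Krieger $\Delta$-family which generates $\hat B$. We adapt the analysis of the core in \cite[\S3]{RSY} to this family. Call $\Pi\subseteq\Delta$ \emph{closed} if
\begin{enumerate}
\item[(i)] $\mce(\lambda,\mu)\subseteq\Pi$ for all $\lambda,\mu\in\Pi$, and
\item[(ii)] $\lambda\alpha\in\Pi$ whenever $\lambda,\mu,\mu\alpha\in\Pi$ and $r(\lambda)=r(\mu)$.
\end{enumerate}

\begin{lemma}\label{closed}
The smallest closed set $\Pi$ containing a finite set $E$ is finite, and its levels are joins of levels of $E$.
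\end{lemma}

\begin{proof}
The second statement is clear, so only finitely many levels occur. Fix one of them, $n$, and assume inductively that the set $\Pi'$ of members of $\Pi$ of strictly smaller level is finite. Let $M$ be the finite set of paths of level $n$ which lie in $E$ or in $\mce(\lambda,\mu)$ for some $\lambda,\mu\in\Pi'$. Let $M'$ consist of $M$ and all paths $\nu\beta$, where $\nu\in\Pi'$ and $\beta$ is a final segment of a member of $M$. Then $M'$ is finite, and we claim that it contains every path of level $n$ generated by (i) and (ii).

A new path of level $n$ produced by (i) lies in $M$. Suppose that (ii) produces a new path $\lambda\alpha$ from $\mu\alpha\in M'$. Then $\lambda,\mu\in\Pi'$, and if $\mu\alpha\in M$ we are done. Otherwise $\mu\alpha=\nu\beta$ as above, and the initial segment $\mu\gamma\in\mce(\mu,\nu)$ of this path is proper. So $\mu\gamma$ and $\lambda\gamma$ lie in $\Pi'$. Since $\lambda\alpha$ is $\lambda\gamma$ followed by a final segment of $\beta$, it lies in $M'$.
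\end{proof}

Let $\Pi$ be finite and closed, and let $v\in r(\Pi)$. By (ii), the set $\Pi_v=\{\alpha\ne v:\lambda\alpha\in\Pi\}$ is the same for all $\lambda\in\Pi v$. Put
$$q_v:=t_v\prod_{\alpha\in\Pi_v}(t_v-t_\alpha t_\alpha^*),\qquad
\theta_{\lambda,\mu}:=t_\lambda q_vt_\mu^*\quad(\lambda,\mu\in\Pi v).$$
If $\lambda\ne\mu$ lie in $\Pi$, then each member of $\mce(\lambda,\mu)$ lies in $\Pi$ and properly extends one of them. So the projections $\theta_{\lambda,\lambda}$ are orthogonal. Downward induction on $\lambda$ gives $t_\lambda t_\lambda^*=\sum_{\lambda\alpha\in\Pi}\theta_{\lambda\alpha,\lambda\alpha}$, and hence
\begin{equation}\label{units}
t_\lambda t_\mu^*=\sum_{\lambda\alpha\in\Pi}\theta_{\lambda\alpha,\mu\alpha}\qquad(\lambda,\mu\in\Pi v).
\end{equation}
Thus the $\theta_{\lambda,\mu}$ are matrix units for a finite-dimensional algebra $B_\Pi$, which has one simple summand for each $v$ with $q_v\ne0$. These algebras increase with $\Pi$, and their union is dense in $\hat B$. In particular $\hat B$ is AF, and by \eqref{takai} $B$ is nuclear and lies in the bootstrap class.

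\begin{lemma}\label{kernel}
For two 1-sink extensions of $\Lambda$ we have $\ker\tau_1=\ker\tau_2$ if and only if $R_1=R_2$.
\end{lemma}

\begin{proof}
We have seen that $J=\ker\tau$ determines $R$. Conversely, take $B=C^*(\Lambda)$. The ideal $J$ is determined by $\hat J$, which is determined by the projections $q_v$ it contains as $\Pi$ and $v$ vary. Each $q_v$ has the form $\sum f(\lambda)s_\lambda s_\lambda^*\otimes e_{a,a}$ with $f\in\Z\Lambda$, and this lies in $\hat J$ exactly when $f\in R$.
\end{proof}

\section{$C^*(\Lambda)$-embeddability and Ext}\label{extsec}

Write $A:=C^*(\Lambda)/\ker\tau$, and let $\overline\tau$ be the induced injective extension of $A$. It has a class in $\ext(A)=KK^1(A,\C)$. This section proves Theorem~A(a) and the following reduction.

\begin{theorem}\label{extthm}
Two 1-sink extensions of $\Lambda$ are comparable if and only if $R_1=R_2$ and $[\overline\tau_1]=[\overline\tau_2]$ in $\ext(A)$.
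\end{theorem}

The first step is \cite[Theorem~3.4]{To2}, whose argument does not depend on the rank. We include it because we need to keep track of the direction.

\begin{lemma}\label{isometry}
There is a $C^*(\Lambda)$-embedding of $C^*(\Gamma_2)$ into $C^*(\Gamma_1)$ if and only if there is an isometry $W:\Hi_2\to\Hi_1$ such that
\begin{equation}\label{intertwine}
T^{(1)}_\lambda-WT^{(2)}_\lambda W^*\text{ is compact for all }\lambda\in\Lambda .
\end{equation}
The embedding can be chosen surjective if and only if $W$ can be chosen unitary.
\end{lemma}

\begin{proof}
The map $(\psi_j,\pi_j)$ identifies $C^*(\Gamma_j)$ with the algebra of pairs $(T,a)$ satisfying $T+\K=\tau_j(a)$. Given $W$, multiply it by a unitary which is a finite-rank perturbation of $1$ to arrange that $W\delta_{v_2}=\delta_{v_1}$. Then $(T,a)\mapsto(WTW^*,a)$ is an isomorphism onto the corner cut out by the multiplier $(WW^*,1)$, and it respects the sinks and the quotient maps. The corner is full because it contains $s_{v_1}$ and maps onto $C^*(\Lambda)$.

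Conversely, let $\phi$ be an embedding onto $pC^*(\Gamma_1)p$, and let $P=\psi_1(p)$. Then $\phi$ maps $\ker\pi_2=\K(\Hi_2)$ onto $p(\ker\pi_1)p=\K(P\Hi_1)$. This isomorphism is implemented by an isometry $W$ with $WW^*=P$. For $b\in C^*(\Gamma_2)$ and compact $K$ we have $\psi_1(\phi(b))WKW^*=W\psi_2(b)KW^*$. Since $\psi_1(\phi(b))=\psi_1(\phi(b))P$, it follows that $\psi_1(\phi(b))=W\psi_2(b)W^*$. As $\pi_1\circ\phi=\pi_2$, this gives \eqref{intertwine}. In both constructions the embedding is onto exactly when $WW^*=1$.
\end{proof}

We use two standard consequences of Voiculescu's theorem for a separable nuclear unital $C^*$-algebra; see \cite[\S15]{Bla} and \cite[Chapter~3]{HR}.
\begin{enumerate}
\item[(V1)] Two unital injective extensions by $\K$ with the same class in $\ext$ are conjugate by a unitary of the Calkin algebra.
\item[(V2)] The direct sum of such an extension and a unital representation on a separable space is conjugate to that extension by a unitary operator.
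\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{extthm}]
If \eqref{intertwine} holds, then $\tau_1$ is unitarily equivalent to $\tau_2\oplus0$. So the kernels and the classes agree.

For the converse, Lemma~\ref{kernel} shows that the two algebras $A$ coincide. Let $\overline v$ be the common closure. If $\overline v$ is empty, then $A=0$ and any isometry between $\Hi_1$ and $\Hi_2$ will do. If $\overline v$ is finite and nonempty, then $A$ is unital; put $A^1=A$ and $P_j=\sum_{v\in\overline v}T_v^{(j)}$. If $\overline v$ is infinite, then $A$ is nonunital; let $A^1$ be its unitization and put $P_j=1$.

In the last two cases $\overline\tau_j$ gives a unital injective extension of $A^1$ on $P_j\Hi_j$, and $\ext(A^1)=\ext(A)$. By (V1) there is a Fredholm partial isometry
\begin{equation}\label{V}
V:P_2\Hi_2\to P_1\Hi_1
\end{equation}
which conjugates one extension to the other. Extend $V$ to an isometry or coisometry $W:\Hi_2\to\Hi_1$, and apply Lemma~\ref{isometry} to $W$ or $W^*$.
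\end{proof}

Let $\mathcal D$ be the algebra of pairs of operators on $\Hi_1$ with compact difference. It is an extension of $\B(\Hi_1)$ by $\K\oplus0$ which is split by the diagonal. Let $\kappa:K_0(\mathcal D)\to K_0(\K\oplus0)=\Z$ be the retraction which kills the diagonal. For projections, $\kappa(p,q)$ is the essential codimension, and it equals $\rank p-\rank q$ when the ranks are finite. Theorem~A(a) follows from the next lemma.

\begin{lemma}\label{necessity}
Let $W$ be an isometry satisfying \eqref{intertwine}, and define $x(v):=\kappa(T^{(1)}_v,WT_v^{(2)}W^*)$. Then $R_1=R_2$ and $\omega_1-\omega_2=\partial x$.
\end{lemma}

\begin{proof}
We know that $R_1=R_2$. The pairs $U_\lambda=(T^{(1)}_\lambda,WT^{(2)}_\lambda W^*)$ are partial isometries in $\mathcal D$ with $U_\lambda^*U_\lambda=U_{r(\lambda)}$, and their range projections commute. For $f\in R_1$ both components of $\sum f(\lambda)U_\lambda U_\lambda^*$ have finite rank, and their traces are $\omega_1(f)$ and $\omega_2(f)$. Applying $\kappa$ to \eqref{commuting} gives $\sum f(\lambda)x(r(\lambda))=\omega_1(f)-\omega_2(f)$.
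\end{proof}

\section{$C^*(\Lambda)$-embeddability for multiples of 1-sink extensions}\label{multsec}

Apart from a zero summand, the operators $T_\lambda$ ($\lambda\in\Lambda$) of $m\Gamma$ are $m$-fold direct sums of those of $\Gamma$. So passing to $m\Gamma$ leaves $R$ and $A$ unchanged and multiplies $[\overline\tau]$ by $m$. By Theorem~\ref{extthm}, Theorem~A(b) is therefore a consequence of the following statement, which we prove in this section.

\begin{theorem}\label{torsion}
If $\Gamma_1$ and $\Gamma_2$ have the same Wojciech class, then $m_k([\overline\tau_1]-[\overline\tau_2])=0$ in $\ext(A)$.
\end{theorem}

We first describe the $\Z[\Z^k]$-module $D:=K_0(\hat A)$. Let $L$ be the free abelian group on $\Delta^0=\Lambda^0\times\Z^k$, which is a free $\Z[\Z^k]$-module. Define $\chi:L\to D$ by $\chi(v)=[t_v]$. For $f\in\Z\Lambda$ and $a\in\Z^k$ put
$$f^a:=\sum f(\lambda)\,(r(\lambda),a+d(\lambda))\in L .$$

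\begin{lemma}\label{presentation}
The map $\chi$ is onto, and its kernel is spanned by the elements $f^a$ with $f\in R$. The subgroup $D^{\Z^k}$ of invariant elements is free abelian.
\end{lemma}

\begin{proof}
By \eqref{commuting}, $\chi(f^a)=0$ for $f\in R$. Take $B=A$ and fix $n\in\Z^k$. In this paragraph and the next, all vertices and all finite closed sets $\Pi$ have levels at most $n$. Let $\hat A_n$ be the closed union of the corresponding algebras $B_\Pi$, and let $D_n=K_0(\hat A_n)$. By Lemma~\ref{closed} and \eqref{units}, $D_n$ is generated by the classes $[t_v]$. Call $v$ \emph{good} if $q_v\ne0$ for every $\Pi$ containing $v$. If $v=(u,a)$ is not good, expanding a vanishing $q_v$ gives $f\in R$ such that $f^a$ vanishes in $D_n$ and equals $v$ plus a combination of vertices of strictly higher level. Only finitely many levels lie between $a$ and $n$. So modulo these elements, every vertex is a combination of good vertices.

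The good vertices are independent in $D_n$. Indeed, a nontrivial relation $\sum c_v[t_v]=0$ among them holds in some $K_0(B_\Pi)$, with $\Pi$ containing the vertices involved. Choose $w$ of minimal level with $c_w\ne0$. The summand of $B_\Pi$ indexed by $w$ is nonzero, and by \eqref{units} the rank of $t_v$ in it is $|v\Pi w|$. This is $1$ for $v=w$ and $0$ for the other vertices with $c_v\neq0$, a contradiction. Hence $D_n$ is free on the good vertices.

Since $D=\varinjlim D_n$, the statements about $\chi$ follow. Translation by $-b$, for $b\in\N^k$, maps $\hat A_n$ into itself and induces an endomorphism $\beta^b$ of $D_n$. Direct limits are exact, so $D^{\Z^k}$ is the limit of the fixed subgroups $D_n^\beta$. The map $D_n\to D_{n+b}$, followed by the translation isomorphism $D_{n+b}\cong D_n$, is $\beta^b$. It is therefore bijective on fixed subgroups. Thus $D^{\Z^k}\cong D_0^\beta$, which is a subgroup of a free abelian group.
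\end{proof}

We now work in the $\infty$-category of spectra. We write $\Sph$ for the sphere spectrum, $H\Z$ for the Eilenberg--Mac\,Lane spectrum, $KU$ and $ku$ for periodic and connective complex $K$-theory, and $(\cdot)_{h\Z^k}$ for homotopy orbits. Operator $K$-theory is a functor $K$ to $KU$-modules which takes extensions to cofibre sequences \cite{LN,Bu1}. We need three of its standard properties.
\begin{enumerate}
\item[(K1)] For $A$ in the bootstrap class, $KK^1(A,\C)\to[K(A),\Sigma KU]_{KU}$ is an isomorphism. (Both sides are cohomological in $A$, take countable sums to products, and agree on $\C$ and its suspension.) Up to a universal sign, it sends the class of an extension to its connecting map.
\item[(K2)] For an action of $\Z^k$ on $B$, the map $K(B)\to K(B\rtimes\Z^k)$ factors through a natural equivalence of $KU$-modules $K(B)_{h\Z^k}\simeq K(B\rtimes\Z^k)$. This is the spectrum form of the Pimsner--Voiculescu theorem; see \cite{Bu2}.
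\item[(K3)] The projections in matrix algebras over $B$, with partial isometries as morphisms, form a symmetric monoidal groupoid. There is a natural map from its group completion spectrum to $K(B)$ which sends $p$ to $[p]$. It comes from the comparison of algebraic with topological $K$-theory \cite{Ros}.
\end{enumerate}

\begin{lemma}\label{spectrum}
To a 1-sink extension $\Gamma$ one can associate a spectrum $X$, depending only on $\Lambda$ and $R$, and a map $\delta_\Gamma:X\to\Sigma\Sph$ such that:
\begin{enumerate}
\item $X$ is equivalent to a CW-spectrum with cells in dimensions $0,\dots,k$;
\item there is an equivalence $KU\wedge X\simeq K(A)$, depending only on $\Lambda$ and $R$, under which the image of $\delta_\Gamma$ in $KU^1(X)$ corresponds to $[\overline\tau]$;
\item if $\Gamma_1$ and $\Gamma_2$ have the same Wojciech class, then $\delta_{\Gamma_1}$ and $\delta_{\Gamma_2}$ have the same image in $H^1(X;\Z)$.
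\end{enumerate}
\end{lemma}

\begin{proof}
Let $\E=\psi(C^*(\Gamma))$. The gauge-equivariant extension $0\to\K\to\E\to A\to0$ has Busby invariant $\overline\tau$. It gives a $\Z^k$-equivariant extension of AF algebras
\begin{equation}\label{AF}
0\to\hat\K\to\hat\E\to\hat A\to0 .
\end{equation}
The construction of the algebras $B_\Pi$ applies to $B=A$ with the graph $\Lambda$, and to $B=\E$ with the graph $\Gamma$. In either case let $S(\hat B)$ be the set of elements which are partial permutation matrices in some $B_\Pi$. By \eqref{units} and the definition of $\theta_{\lambda,\mu}$, it is the smallest set which contains $0$ and the generators and is closed under products, adjoints, orthogonal sums, and the operation $(p,q)\mapsto p-pq$ on projections. Hence it is translation-invariant, and $S(\hat\E)$ maps into $S(\hat A)$. Put $S(\hat\K)=S(\hat\E)\cap\hat\K$. Note that $\hat\K$ is the closed union of the ideals $\hat\K\cap B_\Pi$ of the algebras $B_\Pi$.

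For each algebra $C$ in \eqref{AF}, consider the following groupoid. Its objects are finite lists of projections in $S(C)$. A morphism from $(p_i)$ to $(q_j)$ is a matrix $u$ over $S(C)$ with $u^*u=\operatorname{diag}(p_i)$ and $uu^*=\operatorname{diag}(q_j)$. Concatenation makes it symmetric monoidal, and we let $M(C)$ be its group completion spectrum. This construction is functorial for homomorphisms which preserve the sets $S$, and (K3) gives a natural map $M(C)\to K(C)$.

For a finite-dimensional stage with $j$ simple summands, the groupoid is equivalent to the $j$th power of the groupoid of finite sets. By the Barratt--Priddy--Quillen theorem \cite{Seg}, its spectrum is a sum of $j$ copies of $\Sph$, one for each class of minimal projections. Passing to the filtered colimit, we obtain natural equivalences
\begin{equation}\label{two}
H\Z\wedge M(C)\simeq HK_0(C),\qquad KU\wedge M(C)\simeq K(C).
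\end{equation}
The composite $M(\hat\K)\to M(\hat\E)\to M(\hat A)$ factors equivariantly through $M(0)\simeq0$. The $K_0$-groups of \eqref{AF} form a short exact sequence, and the spectra are connective. So by \eqref{two} this is a cofibre sequence of spectra with $\Z^k$-action.

The algebra $\hat\K$ is a direct sum of copies of $\K$, one for each level, and $\Z^k$ permutes them freely. Thus $K_0(\hat\K)$ is the free $\Z[\Z^k]$-module on the class of $T_{v_0}\otimes e_{0,0}$. This projection defines a map $\Sph\to M(\hat\K)_{h\Z^k}$ which is an isomorphism on homology, and hence an equivalence. Put $X:=M(\hat A)_{h\Z^k}$, and define $\delta_\Gamma$ by the cofibre sequence
\begin{equation}\label{cofibre}
\Sph\longrightarrow M(\hat\E)_{h\Z^k}\longrightarrow X\xrightarrow{\ \delta_\Gamma\ }\Sigma\Sph .
\end{equation}
By Lemma~\ref{kernel}, $X$ depends only on $\Lambda$ and $R$.

(1) The spectrum $X$ is connective, and $H_j(X)=H_j(\Z^k;D)$ by \eqref{two}. This vanishes for $j>k$. For $j=k$ it is $D^{\Z^k}$, which is free by Lemma~\ref{presentation}. So no cells of dimension greater than $k$ are needed.

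(2) Smash \eqref{cofibre} with $KU$ and apply \eqref{two}, (K2) and \eqref{takai}. All three are natural, so the result is the cofibre sequence $K(\K)\to K(\E)\to K(A)$. The identification of the third term does not involve $\Gamma$, and that of the first sends $1\in\pi_0KU$ to the class of a rank one projection. Now (K1) identifies $KU^1(X)=[KU\wedge X,\Sigma KU]_{KU}$ with $\ext(A)$ as required.

(3) Smashing with $H\Z$ turns the equivariant cofibre sequence into the extension of modules $0\to K_0(\hat\K)\to K_0(\hat\E)\to D\to0$. Therefore $H^1(X;\Z)=\ext^1_{\Z[\Z^k]}(D,\Z)$, and the image of $\delta_\Gamma$ is the pushout of this extension along the augmentation $K_0(\hat\K)\to\Z$. The augmentation is the rank of projections on $\Hi\otimes\ell^2\Z^k$.

We compute this class from the presentation $\chi:L\to D$. Lift $\chi$ to $K_0(\hat\E)$ by $(v,a)\mapsto[T_v\otimes e_{a,a}]$. For $f\in R$, the lift sends $f^a$ to $\sum f(\lambda)[T_\lambda T_\lambda^*\otimes e_{a,a}]$. By \eqref{commuting}, this is an element of $K_0(\hat\K)$ of rank $\omega(f)$. By Lemma~\ref{presentation}, the class is thus represented by the homomorphism $\ker\chi\to\Z$ with $f^a\mapsto\omega(f)$. If $\omega_1-\omega_2=\partial x$, then the difference of the two representatives extends to the invariant homomorphism $(v,a)\mapsto x(v)$ on $L$. So the two classes agree.
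\end{proof}

The next lemma is classical; compare \cite{Buc}.

\begin{lemma}\label{todd}
Let $l=\lfloor(k-1)/2\rfloor$, and let $Z$ be the Postnikov truncation of $ku$ to degrees at most $2l$. There is a map $H\Z\to Z$ which induces multiplication by $m_k$ on $\pi_0$.
\end{lemma}

\begin{proof}
The integers which are induced on $\pi_0$ form a subgroup of $\Z$. Since $H\Z$ has finite type and $Z$ is truncated, this subgroup can be computed one prime at a time. It therefore suffices to find a map $H\Z\to Z_{(p)}$ of degree $p^j$, where $j=\lfloor l/(p-1)\rfloor$ is the exponent of $p$ in $m_k$.

The Adams summand of $ku_{(p)}$ has homotopy groups $\Z_{(p)}$ in the nonnegative degrees divisible by $2(p-1)$, and no others \cite[Lecture~4]{Ada}. So its truncation is built from $H\Z_{(p)}$ in $j$ Postnikov stages. The obstruction to lifting a map from $H\Z$ through one stage lies in a group $H^n(H\Z;\Z_{(p)})$ with $n>0$. By Cartan's computation \cite{Car}, these groups are annihilated by $p$. Start with $H\Z\to H\Z_{(p)}$ and multiply by $p$ once at each stage.
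\end{proof}

\begin{proof}[Proof of Theorem~\ref{torsion}]
Let $\delta=\delta_{\Gamma_1}-\delta_{\Gamma_2}$. By Lemma~\ref{spectrum}(3), its image in $[X,\Sigma H\Z]$ is zero. By Lemma~\ref{todd}, $m_k$ times the unit $\Sph\to Z$ factors through the unit $\Sph\to H\Z$. Hence $m_k\delta$ vanishes in $[X,\Sigma Z]$. Its image in $[X,\Sigma ku]$ therefore lifts to the fibre of $\Sigma ku\to\Sigma Z$. The homotopy groups of this fibre begin in degree $2l+3>k$, so the lift is null by Lemma~\ref{spectrum}(1). Thus $m_k\delta$ vanishes in $KU^1(X)$, and Lemma~\ref{spectrum}(2) completes the proof.
\end{proof}

Theorem~\ref{extthm} and Lemma~\ref{spectrum}(2) also give a complete, though less explicit, invariant in every rank.

\begin{corollary}\label{complete}
Two 1-sink extensions of $\Lambda$ are comparable if and only if $R_1=R_2$ and the maps $\delta_{\Gamma_1}$ and $\delta_{\Gamma_2}$ have the same image in $KU^1(X)$.
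\end{corollary}

\section{$C^*(\Lambda)$-embeddability in ranks one and two}\label{lowsec}

When $k\le2$ we have $m_k=1$, so comparability is settled. The direction of the embedding depends on the index of the operator $V$ in \eqref{V}. We adjust this index by the usual argument comparing strong and weak unital $\ext$-groups; see \cite{GR}.

\begin{proof}[Proof of Sufficiency in Theorem~B]
If $\overline v$ is empty, then $A=0$ and $n_j=\dim\Hi_j$, so Lemma~\ref{isometry} applies at once. Otherwise Theorem~\ref{torsion} gives $[\overline\tau_1]=[\overline\tau_2]$, and we take $A^1$, $P_j$ and $V$ as in the proof of Theorem~\ref{extthm}.

Let $\xi:K_0(A^1)\to\Z$ be a homomorphism. By the Universal Coefficient Theorem it comes from an even Fredholm module. So there are unital representations $\rho_0,\rho_1$ of $A^1$ and an essentially unitary operator $U$ of index $\xi[1]$ which intertwines them modulo compacts. Then $1\oplus U$ conjugates $\overline\tau_2\oplus\rho_0$ to $\overline\tau_2\oplus\rho_1$. By (V2) we obtain a unitary of index $\xi[1]$ in the Calkin algebra of $P_2\Hi_2$ which commutes with $\overline\tau_2$. Hence we may change $\ind V$ by $\xi[1]$.

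\smallskip
\noindent\textsc{Case 1:} $\overline v$ is infinite. The unitization $A^1$ has a character, so we can arrange that $\ind V=0$. Then $V$ extends to a unitary $\Hi_2\to\Hi_1$, and Lemma~\ref{isometry} gives a surjective embedding.

\smallskip
\noindent\textsc{Case 2:} $\overline v$ is finite. Extend $V$ to an isometry or coisometry. Apply Lemma~\ref{necessity} to it or to its adjoint, changing the sign in the second case. This gives a solution $x'$ of $\omega_1-\omega_2=\partial x'$ with $\sum_{\overline v}x'(v)=-\ind V$.

Let $x$ be a solution satisfying \eqref{ineq}, and put $y=x'-x$. Then $\partial y$ vanishes on $R$. By Lemma~\ref{presentation}, $y$ defines an invariant homomorphism $D\to\Z$, that is, a map $X\to H\Z$. The obstructions to lifting this map to $ku$ lie in degrees at least $3$, so they vanish by Lemma~\ref{spectrum}(1). A lift induces a map $K(A)\simeq KU\wedge X\to KU$, and hence a homomorphism $\xi:K_0(A)\to\Z$ with $\xi[t_v]=y(v)$. Since $\xi[1]=\sum_{\overline v}y(v)$, we may assume that $\ind V=-\sum_{\overline v}x(v)$.

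Let $a$ and $b$ be the dimensions of the kernel and cokernel of \eqref{V}, so that $b-a=\sum_{\overline v}x(v)$. The initial space of $V$ has codimension $n_2+a$ in $\Hi_2$, and its final space has codimension $n_1+b$ in $\Hi_1$. By \eqref{ineq}, $V$ extends to an isometry, which can be chosen unitary if equality holds. Now apply Lemma~\ref{isometry}.
\end{proof}

\begin{proof}[Proof of Necessity in Theorem~B]
Take $W$ and $x$ as in Lemmas~\ref{isometry} and~\ref{necessity}. Suppose that $\overline v$ is finite, and put $P_j=\sum_{v\in\overline v}T_v^{(j)}$. The projections $1-P_1$ and $1-WP_2W^*$ have compact difference, and their ranks are $n_1$ and $n_2+\dim\ker W^*$. The value of $\kappa$ on this pair is $-\sum_{\overline v}x(v)$. Therefore
$$n_1+\sum_{v\in\overline v}x(v)=n_2+\dim\ker W^*,$$
where both sides may be infinite. This gives \eqref{ineq}, with equality if $W$ is unitary.
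\end{proof}

\begin{example}
Let $G$ have one vertex and $n\ge2$ loops, and for $a\ge1$ let $E_a$ be obtained by adding $a$ edges to a sink. For $\Gamma_1=E_a$ and $\Gamma_2=E_b$ the equation is $a-b=(1-n)x$, and $n_1=n_2=1$. So $C^*(E_b)$ is $C^*(G)$-embeddable into $C^*(E_a)$ exactly when $b-a$ is a nonnegative multiple of $n-1$.
\end{example}

\section{$C^*(\Lambda)$-embeddability for extensions built from coverings}\label{coversec}

Let $Y$ be a finite simplicial complex. Suppose that its vertices $x$ have colours $c(x)\in\{1,\dots,k\}$, with no colour repeated in a simplex. The barycentric subdivision of any complex of dimension less than $k$ has such a colouring. For a simplex $\sigma$ we use the colours to regard $\N^\sigma$ as a subset of $\N^k$.

Define a $k$-graph $\Lambda_Y$ whose vertices are the nonempty simplices. Its paths from $\sigma$ to $\rho$ are the triples
$$(\sigma,n,\rho)\quad\text{with }\rho\subseteq\sigma,\quad n\in\N^\sigma,\quad n_x\ge1\text{ for }x\in\sigma\setminus\rho .$$
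The degree is $n$, and $(\sigma,n,\eta)(\eta,n',\rho)=(\sigma,n+n',\rho)$. The factorization property holds because there is exactly one possible middle vertex, namely $\eta=\rho\cup\operatorname{supp}n'$.

Let $\tilde Y\to Y$ be a finite surjective covering. Form $\Gamma(\tilde Y)$ by adding a sink $v_0$ and, for each lift $\tilde\sigma$ of a simplex $\sigma$ and each $n\in\N^\sigma$ with support $\sigma$, a path $(\tilde\sigma,n)$ of degree $n$ from $\sigma$ to $v_0$. Set
$$(\sigma,n,\rho)(\tilde\rho,n')=(\tilde\sigma,n+n'),$$
where $\tilde\sigma$ is the lift of $\sigma$ containing $\tilde\rho$. The lifts of a simplex correspond bijectively to the lifts of any nonempty face, so $\Gamma(\tilde Y)$ is a $k$-graph. It is row-finite and locally convex, and $\sigma$ emits exactly the colours $c(\sigma)$, both in $\Lambda_Y$ and in $\Gamma(\tilde Y)$. By Remark~\ref{convex} it is a 1-sink extension of $\Lambda_Y$, and it is clearly essential.

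The edges to $v_0$ come from the vertices of $Y$, one for each lift. So the vertex matrices of $\Gamma(\tilde Y)$ depend only on the number of sheets over each component of $Y$. By Lemma~\ref{matrix}, the same is true of the Wojciech class. Note also that $m\Gamma(\tilde Y)$ is the extension associated to $m$ disjoint copies of $\tilde Y$.

Let $V(\tilde Y)$ be the vector bundle over $Y$ whose fibre $V_y$ has as basis the points of $\tilde Y$ above $y$.

\begin{theorem}\label{bundle}
If $\Gamma(\tilde Y_1)$ and $\Gamma(\tilde Y_2)$ are comparable, then $[V(\tilde Y_1)]-[V(\tilde Y_2)]$ is an integer multiple of the class of the trivial line bundle in $K^0(Y)$.
\end{theorem}

We shall recover the bundle as the index of a family of Fredholm operators made from the $T_\lambda$ with $\lambda\in\Lambda_Y$. Let $\varepsilon_i$ be exterior multiplication by the $i$th basis vector on $\bigwedge\C^k$, and put
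$$\Nn:=\bigoplus_{\sigma\in\Lambda_Y^0}T_\sigma\Hi\otimes{\textstyle\bigwedge}\C^{c(\sigma)}=\Nn^+\oplus\Nn^-,$$
graded by the parity of the exterior degree. For a vertex $x$ of $Y$ of colour $i$, let $P_x=\sum_{\sigma\ni x}T_\sigma$. Let $Z_x$ be the sum of the $T_e$ over the edges $e$ of $\Lambda_Y$ of colour $i$ whose source contains $x$. If $\rho\cup\{x\}$ is a simplex, then $Z_x$ sends the basis vector $(\tilde\rho,n)$ to $(\tilde\sigma,n+1_x)$, where $\tilde\sigma\supseteq\tilde\rho$ lifts $\rho\cup\{x\}$. Otherwise it sends this vector to $0$. The odd self-adjoint operators
$$C_x:=Z_x\otimes\varepsilon_i+Z_x^*\otimes\varepsilon_i^*,\qquad
B_x:=P_x\otimes(\varepsilon_i+\varepsilon_i^*)$$
preserve $\Nn$. For $y\in Y$ with barycentric coordinates $y_x$, put $f_x=\max(y_x-\frac1{2k},0)$ and $g_x=\max(\frac1{2k}-y_x,0)$. Define a norm-continuous family
$$U(y):=\sum_x(f_xC_x+g_xB_x):\Nn^+\to\Nn^- .$$

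\begin{lemma}\label{index}
Each $U(y)$ is an injective Fredholm operator, and the cokernels form a bundle isomorphic to $V(\tilde Y)$.
\end{lemma}

\begin{proof}
Fix $y$, and let $\eta=\{x:y_x\ge\frac1{2k}\}$. This is a face of the smallest simplex containing $y$. We have $g_x>0$ exactly when $x\notin\eta$, while $f_x=0$ for $x\notin\eta$ and $f_x>0$ for some $x\in\eta$.

Adjoin $V_y$ to $\Nn$ in exterior degree $0$, thinking of its basis vectors as the lifts of the empty simplex. Let all $P_x$ vanish on $V_y$. A point $\tilde y$ above $y$ determines a lift of $\eta$, and hence a lift $\tilde x$ of each $x\in\eta$. For $x\in\eta$, extend $Z_x$ by $\tilde y\mapsto(\tilde x,1_x)$, and extend $C_x$ accordingly. On $V_y\oplus\Nn$ consider
$$C=\sum_{x\in\eta}f_xC_x,\qquad B=\sum_{x\notin\eta}g_xB_x .$$
If $x\in\eta$ and $x'\notin\eta$, then $P_{x'}$ commutes with $Z_x$, and their product is zero when $c(x)=c(x')$. So $C_x$ and $B_{x'}$ anticommute. In the same way distinct $B_x$ anticommute, and $B_x^2=P_x$. Therefore
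$$(C+B)^2=C^2+\sum_{x\notin\eta}g_x^2P_x .$$
The common kernel $\Nn_\eta$ of the $P_x$ with $x\notin\eta$ reduces both terms, and on its complement the second term is bounded below.

The lifts of the faces of $\eta$ are compatibly identified with the points above $y$. Hence $\Nn_\eta$ is the subspace of $V_y\otimes\ell^2(\N^\eta)\otimes\bigwedge\C^{c(\eta)}$ spanned by the basis vectors in which the exterior factor $c(x)$ occurs only if $n_x\ge1$. The $Z_x$ with $x\in\eta$ become the coordinate shifts of $\ell^2(\N^\eta)$. It follows that on $\Nn_\eta$ these $C_x$ anticommute and satisfy
$$C_x^2=Z_xZ_x^*\otimes\varepsilon_i\varepsilon_i^*+1\otimes\varepsilon_i^*\varepsilon_i=1,\qquad i=c(x).$$
Thus $C^2=\sum f_x^2>0$ on $\Nn_\eta$, and $C+B$ is invertible.

The even-to-odd part of $C+B$ is therefore an isomorphism $V_y\oplus\Nn^+\to\Nn^-$. On $\Nn^+$ it is $U(y)$. On $V_y$ it is the map $\tilde y\mapsto\sum_xf_x\,\delta_{(\tilde x,1_x)}\otimes\varepsilon_{c(x)}1$, which is continuous on $\tilde Y$. The lemma follows.
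\end{proof}

\begin{proof}[Proof of Theorem~\ref{bundle}]
By symmetry we may assume that there is an isometry $W$ satisfying \eqref{intertwine}. The projections onto $\Nn_j^\pm$ and the operators $U_j(y)$ are given by the same expressions in the $T^{(j)}_\lambda$, $\lambda\in\Lambda_Y$, for $j=1,2$. Hence the compressions $W^\pm:\Nn_2^\pm\to\Nn_1^\pm$ of $W\otimes1$ are Fredholm, and $U_1(y)W^+-W^-U_2(y)$ is compact. Taking indices of families and using Lemma~\ref{index}, we get
$$[V(\tilde Y_1)]-[V(\tilde Y_2)]=\ind W^+-\ind W^-\quad\text{in }K^0(Y).$$
The operators $W^\pm$ do not depend on $y$, so the right side is an integer.
\end{proof}

\begin{proof}[Proof of Theorem~A(c)]
For $k\le2$ we can take $Y$ to be a point and $\Gamma_1=\Gamma_2=\Gamma(Y)$. Suppose then that $l=\lfloor(k-1)/2\rfloor\ge1$. For each prime $p$ dividing $m_k$, triangulate the lens space $L_p=S^{2l+1}/(\Z/p)$, and let $Y_p$ be the barycentric subdivision of its $2l$-skeleton. Let $Y$ be the disjoint union of the $Y_p$; it has dimension $2l<k$. Over $Y_p$, let $\tilde Y_1$ be the restriction of $S^{2l+1}\to L_p$, and let $\tilde Y_2$ be the trivial $p$-fold covering. Then the extensions $\Gamma_j=\Gamma(\tilde Y_j)$ have the same vertex matrices and the same Wojciech class.

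Suppose that $m\Gamma_1$ and $m\Gamma_2$ are comparable. By Theorem~\ref{bundle}, the class $m([V(\tilde Y_1)]-[V(\tilde Y_2)])$ is an integer. It has rank zero, so it vanishes. The restriction $K^0(L_p)\to K^0(Y_p)$ is injective, since $L_p/Y_p$ is a wedge of odd-dimensional spheres. By \cite[\S2.7]{Ati},
$$K^0(L_p)=\Z[\xi]/\bigl(\xi^p-1,\ (\xi-1)^{l+1}\bigr),$$
where $\xi$ is the line bundle of the standard character of $\Z/p$. The covering $S^{2l+1}\to L_p$ gives the bundle of the regular representation. Thus
$$m(1+\xi+\dots+\xi^{p-1}-p)=0\quad\text{in }K^0(L_p).$$
Substituting a primitive $p$th root of unity $\zeta$ for $\xi$, we find that $(\zeta-1)^{l+1}$ divides $mp$ in $\Z[\zeta]$. The element $\zeta-1$ is prime, and $p$ is a unit times $(\zeta-1)^{p-1}$. If $p^j$ is the exact power of $p$ dividing $m$, it follows that $(p-1)(j+1)\ge l+1$. Hence $j\ge\lfloor l/(p-1)\rfloor$. This holds for every prime factor $p$ of $m_k$, so $m_k$ divides $m$.
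\end{proof}

\begin{example}
Let $k=3$, and let $Y$ be a barycentrically subdivided real projective plane. The double covering $S^2\to Y$ has a bundle with nonzero first Chern class. So $\Gamma(S^2)$ and $\Gamma(Y\sqcup Y)$ are not comparable, although they differ only in their factorization rules. Since $m_3=2$, they become comparable when every edge to the sink is doubled.
\end{example}

We close with two observations. By Theorem~A(c), for $k\ge3$ the invariant of Corollary~\ref{complete} cannot be replaced by any function of the vertex matrices. On the other hand, the primes dividing $m_k$ are those with $p\le(k+1)/2$. So by Theorems~\ref{extthm} and~\ref{torsion}, the Wojciech class still decides comparability, in any rank, whenever $\ext(A)$ has no torsion at these primes.

\end{document}
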